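\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Mat}{\mathrm M_{m\times n}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Lacunary sums and inhomogeneous approximation]{Lacunary sums and the central limit theorem in inhomogeneous Diophantine approximation with an arbitrary shift}
\author{Claude}
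\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the central limit theorem of Aggarwal, Das and Ghosh~\cite{ADG} for weighted inhomogeneous Diophantine approximation with a fixed non-Liouville shift. The proof works for every shift, which answers a question of these authors. We expand the counting function in a Fourier series and treat its dyadic blocks as a lacunary sum. No homogeneous dynamics is needed: the tools are Parseval's identity, Poisson summation and L\'evy's continuity theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper approaches a limit law of metric Diophantine approximation through classical Fourier analysis. On the analytic side, we prove a central limit theorem for lacunary sums of trigonometric polynomials, under a hypothesis that involves only products of two terms (Theorem~\ref{thm:lac}). On the arithmetic side, we verify this hypothesis by counting pairs of integer vectors, and obtain a central limit theorem for inhomogeneous approximation with any fixed shift (Theorem~\ref{thm:main}).

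\subsection{Diophantine approximation}
Fix integers $m\ge2$ and $n\ge1$, constants $\vartheta_1,\dots,\vartheta_m>0$, and weights $w_1,\dots,w_m>0$ with sum $n$. Write $\|\cdot\|$ for the sup norm of a vector or a matrix. Given $\theta\in\Mat(\R)$ and a shift $\xi\in\R^m$, consider the inequalities
\begin{equation}\label{eq:dio}
|(\theta q)_i+\xi_i+p_i|\le\vartheta_i\|q\|^{-w_i},\qquad i=1,\dots,m,
\end{equation}
and their counting function
\[
\Delta_T^\xi(\theta):=\#\{(p,q)\in\Z^m\times\Z^n:\ 1\le\|q\|\le T\text{ and \eqref{eq:dio} holds}\}.
\]
By work of Schmidt~\cite{Sch}, for each $\xi$ and almost every $\theta$ this function is asymptotic to $C_{m,n}\log T$, where
\[
C_{m,n}:=2^m\vartheta_1\cdots\vartheta_m\,\omega_n
\]
and $\omega_n=n2^n$ is the area of the unit sphere of the sup norm.

Dolgopyat, Fayad and Vinogradov~\cite{DFV} showed that the fluctuations are Gaussian when the weights are equal, both for $\xi=0$ and for almost every $\xi$. General weights were treated by Bj\"orklund and Gorodnik~\cite{BG} for $\xi=0$, and by Aggarwal and Ghosh~\cite{AG} for rational and for random shifts. Li~\cite{Li} obtained an invariance principle for random shifts. The work closest to ours is that of Aggarwal, Das and Ghosh~\cite[Theorem~1.1]{ADG}, who proved the central limit theorem for each non-Liouville $\xi$.

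All these proofs pass through a diagonal flow on a space of lattices. In~\cite{ADG}, Kim's effective equidistribution theorem~\cite{Kim} and Shi's height functions~\cite{Shi} yield an effective multi-equidistribution theorem, which is then fed into the cumulant method of~\cite{BG}. Our aim is a direct proof that needs none of these ingredients. It also needs no condition on the shift. Put
\[
\cP:=\{(a,b)\in\Z^2:\ a\ge1,\ b\ne0,\ \gcd(a,b)=1\}.
\]

\begin{theorem}\label{thm:main}
Let $m\ge2$ and let $\xi\in\R^m$ be arbitrary. For every $\eta\in\R$, as $T\to\infty$,
\[
\left|\left\{\theta\in\Mat([0,1]):\frac{\Delta_T^\xi(\theta)-C_{m,n}\log T}{(\log T)^{1/2}}<\eta\right\}\right|
\longrightarrow\frac1{\sigma_\xi\sqrt{2\pi}}\int_{-\infty}^\eta e^{-x^2/(2\sigma_\xi^2)}\,dx,
\]
where $|\cdot|$ is Lebesgue measure and
\begin{equation}\label{eq:sigma}
\sigma_\xi^2:=C_{m,n}\sum_{\substack{(a,b)\in\cP\\ (a-b)\xi\in\Z^m}}\max(a,|b|)^{-(m+n)}.
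\end{equation}
In particular, $\sigma_\xi^2=C_{m,n}$ whenever $\xi\notin\Q^m$.
\end{theorem}

\begin{remark}
A non-Liouville vector in the sense of~\cite{ADG} does not lie in $\Q^m$. So Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{ADG}, with the limiting variance $C_{m,n}$ computed in \cite[\S7.5]{ADG}. It also settles the question about arbitrary shifts raised in \cite[Remark~1.3]{ADG}. The multi-equidistribution result \cite[Theorem~1.4]{ADG} is neither used nor reproved here.
\end{remark}

\begin{remark}
For $\xi=0$, formula \eqref{eq:sigma} gives $2C_{m,n}\bigl(2\zeta(m+n-1)/\zeta(m+n)-1\bigr)$, which is the variance found in~\cite{BG}. Integrating Theorem~\ref{thm:main} over $\xi$ gives the central limit theorem for random shifts.
\end{remark}

\subsection{Lacunary sums}
To state the analytic result, regard $\theta$ as a uniformly distributed point of the torus $\Mat(\R/\Z)$. Let $\E$ and $\|\cdot\|_p$ denote the expectation and the $L^p$ norm on this torus. Write $e(x)=e^{2\pi\ii x}$ and $\langle\nu,\theta\rangle=\sum_{i,j}\nu_{ij}\theta_{ij}$. The \emph{frequencies} of a function are the $\nu\in\Mat(\Z)$ for which $e(\langle\nu,\theta\rangle)$ has a nonzero coefficient in its Fourier series. Set
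\[
W:=\diag(2^{w_1},\dots,2^{w_m}),\qquad D:=2W.
\]
Fix an even Schwartz probability density $\rho$ on $\Mat(\R)$ such that $\widehat\rho(\nu)=0$ for $\|\nu\|\ge1$. (Take the normalized square of the Fourier transform of a real even bump function with small support.) For integers $s\ge0$ and for $0<\delta\le1$, define the local average
\[
A_{s,\delta}F(\theta):=\int_{\Mat(\R)}F(\theta+\delta^{-1}D^{-s}z)\,\rho(z)\,dz.
\]

\begin{theorem}\label{thm:lac}
Let $Y_0,Y_1,\dots$ be real trigonometric polynomials with $\sup_s\|Y_s\|_2<\infty$. Assume the following.
\begin{enumerate}
\item[(L)] There is $B\ge1$ such that $B^{-1}\le\|D^{-s}\nu\|\le B$ for all $s$ and all frequencies $\nu$ of $Y_s$.
\item[(C)] For every integer $h\ge0$,
\[
\lim_{\delta\to0}\ \limsup_{s\to\infty}\ \bigl\|A_{s,\delta}(Y_sY_{s-h})-\E[Y_sY_{s-h}]\bigr\|_1=0.
\]
\end{enumerate}
Put $S_N:=Y_0+\dots+Y_{N-1}$. Then for every $t\in\R$,
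\[
\E\exp\Bigl(\frac{\ii tS_N}{\sqrt N}\Bigr)-\exp\Bigl(-\frac{t^2\|S_N\|_2^2}{2N}\Bigr)\longrightarrow0\qquad\text{as }N\to\infty.
\]
\end{theorem}

Central limit theorems for lacunary series go back to Kac~\cite{Kac} and to Salem and Zygmund~\cite{SZ}, and approximation in $L^2$ by trigonometric polynomials is a standard step in that theory. Condition (C) is modelled on the convergence of conditional variances in the martingale central limit theorem~\cite{Brown}. It plays the role of hypothesis (H4) in \cite[\S4]{DFV}, and our proof follows the usual martingale pattern of expanding the characteristic function one term at a time.

\subsection*{Strategy of the proof}
Let us describe the argument when $m=2$ and $n=1$. The Fourier series of $\Delta^\xi_T$ consists of terms $e(k\cdot\xi)\,e(q\,k\cdot\theta)$ with $k\in\Z^2$ and $q\in\Z$. If $|q|\asymp2^s$, then most of the $L^2$ mass lies at $|k_i|\asymp2^{sw_i}$. Up to a small error in $L^2$, the centred counting function is therefore a sum of blocks $Y_s$ satisfying (L).

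The main point is to group the terms of $Y_s$ according to $k$, rather than according to the denominator $q$. Summing over $q$ first, we write $Y_s$ as a sum of $O(2^s)$ pieces. The piece indexed by $k$ is the phase $e(k\cdot\xi)$ times a bump function of $k\cdot\theta$, of height $O(1)$ and width $2^{-s}$. Condition (C) concerns products of two pieces, indexed by $k$ and $k'$, and there are three cases.
\begin{itemize}
\item If $k$ and $k'$ make a definite angle after rescaling, the product has only high frequencies, so its local average vanishes.
\item If the angle is small but not zero, the two pieces are independent. Such pairs are rare, so their total contribution is small in $L^1$.
\item The parallel pairs are handled by Parseval's identity.
\end{itemize}
None of these estimates sees the phases. The arithmetic of $\xi$ enters only in the value of the variance. Moreover, no moment beyond the second has to be estimated, because (L) and (C) already force the squares $Y_s^2$ to be uniformly integrable.

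Two of the devices above are classical. The independence attached to non-parallel integer vectors is a staple of the metric theory (see~\cite{Spr}), and is applied to the vectors $q$ in the second moment bounds of~\cite{BG,ADG}. Turning a shift into phases by Fourier expansion is familiar from lattice point problems (see~\cite{Ken}).

\section{Notation}\label{sec:notation}

\subsection{Local averages}
We use the Fourier transform $\widehat\rho(\nu)=\int\rho(z)e(-\langle\nu,z\rangle)\,dz$. The operator $A_{s,\delta}$ is a contraction of $L^1$, and $\E[F\cdot A_{s,\delta}G]=\E[A_{s,\delta}F\cdot G]$ because $\rho$ is even. It multiplies the Fourier coefficient at $\nu$ by $\widehat\rho(\delta^{-1}D^{-s}\nu)$. This factor has modulus at most $1$ and equals $1$ at $\nu=0$, and
\begin{equation}\label{eq:kill}
A_{s,\delta}\text{ annihilates every frequency $\nu$ with }\|D^{-s}\nu\|\ge\delta.
\end{equation}

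\subsection{Frequencies of rank one}
For $k\in\R^m$ and $q\in\R^n$ put $k\otimes q:=(k_iq_j)_{i,j}$. Then
\[
k\cdot\theta q=\langle k\otimes q,\theta\rangle,\qquad D^{-s}(k\otimes q)=W^{-s}k\otimes2^{-s}q.
\]
A surjective homomorphism of tori preserves Haar measure. Hence, for nonzero integer vectors $q$ and $k$, the points $\theta q\in\R^m/\Z^m$ and $\theta^{\mathsf T}k\in\R^n/\Z^n$ are uniformly distributed. For the same reason, $\theta^{\mathsf T}k$ and $\theta^{\mathsf T}k'$ are independent if $k,k'\in\Z^m$ are not parallel. We write $\gcd(k)$ for the greatest common divisor of the coordinates of $k$.

\subsection{The Fourier series of the counting function}
Put $\kappa:=2^m\vartheta_1\cdots\vartheta_m$. For $y\in\R^n\setminus\{0\}$, the box
\[
\Omega_y:=\prod_{i=1}^m\bigl[-\vartheta_i\|y\|^{-w_i},\,\vartheta_i\|y\|^{-w_i}\bigr]
\]
has volume $\kappa\|y\|^{-n}$. The Fourier transform of its indicator function is
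\[
\psi(x,y):=\prod_{i=1}^m\frac{\sin(2\pi\vartheta_i\|y\|^{-w_i}x_i)}{\pi x_i},
\]
and it satisfies
\begin{equation}\label{eq:psi}
\psi(x,y)=2^{-sn}\psi(W^{-s}x,2^{-s}y),\qquad|\psi(x,y)|\ll\prod_{i=1}^m\min\bigl(\|y\|^{-w_i},|x_i|^{-1}\bigr).
\end{equation}
Let $X_q(\theta)$ be the number of $p\in\Z^m$ with $\theta q+\xi+p\in\Omega_q$. Then, with convergence in $L^2$,
\begin{equation}\label{eq:fourier}
\Delta_T^\xi=\sum_{1\le\|q\|\le T}X_q,\qquad X_q(\theta)=\sum_{k\in\Z^m}\psi(k,q)\,e(k\cdot\xi)\,e(k\cdot\theta q).
\end{equation}
There are $n2^nj^{n-1}+O(j^{n-2})$ vectors $q\in\Z^n$ of norm $j$, so
\begin{equation}\label{eq:mean}
\E\Delta_T^\xi=\sum_{1\le\|q\|\le T}\kappa\|q\|^{-n}=C_{m,n}\log T+O(1).
\end{equation}
Implied constants may always depend on $m$, $n$, $\rho$, the $\vartheta_i$ and the $w_i$.

\section{Proof of Theorem~\ref{thm:lac}}\label{sec:lac}
In this section $(Y_s)$ satisfies the hypotheses of Theorem~\ref{thm:lac}. Implied constants may depend on $B$ and on $\sup_s\|Y_s\|_2$.

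\subsection{Uniform integrability}
The following lemma supplies the Lindeberg condition. Inequality \eqref{eq:peetre} in its proof is a standard bound for band-limited functions, of the kind used by Peetre~\cite{Pee}.

\begin{lemma}\label{lem:UI}
The functions $Y_s^2$, $s\ge0$, are uniformly integrable.
\end{lemma}

\begin{proof}
Choose a Schwartz function $\omega$ on $\Mat(\R)$ with $\widehat\omega(\nu)=1$ for $\|\nu\|\le B$. By (L),
\[
Y_s(\theta+D^{-s}z)=\int Y_s(\theta+D^{-s}z')\,\omega(z-z')\,dz'.
\]
Put $\Lambda(z):=(1+\|z\|)^{mn+1}$. Since $|\omega(z-z')|\ll\Lambda(z-z')^{-1}\le\Lambda(z)/\Lambda(z')$, we get
\begin{equation}\label{eq:peetre}
|Y_s(\theta+D^{-s}z)|\le\Lambda(z)M_s(\theta),
\end{equation}
where $M_s(\theta)$ is a fixed multiple of $\int|Y_s(\theta+D^{-s}z')|\Lambda(z')^{-1}dz'$. In particular $\E M_s\ll1$.

Let $L\ge1$. By \eqref{eq:peetre}, if $|Y_s(\theta+\delta^{-1}D^{-s}z)|>L^2$, then $\Lambda(z/\delta)>L$ or $M_s(\theta)>L$. As $A_{s,\delta}$ preserves expectations,
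\begin{align*}
\E\bigl[Y_s^2\mathbf 1_{|Y_s|>L^2}\bigr]&=\E\bigl[A_{s,\delta}\bigl(Y_s^2\mathbf 1_{|Y_s|>L^2}\bigr)\bigr]\\
&\le\|Y_s\|_2^2\int_{\Lambda(z/\delta)>L}\rho(z)\,dz+\E\bigl[\mathbf 1_{M_s>L}\,A_{s,\delta}(Y_s^2)\bigr]\\
&\ll\int_{\Lambda(z/\delta)>L}\rho(z)\,dz+\frac1L+\bigl\|A_{s,\delta}(Y_s^2)-\E Y_s^2\bigr\|_1,
\end{align*}
where the last step uses Markov's inequality for $M_s$. Given $\e>0$, use (C) to choose $\delta$ and $s_0$ such that the third term is less than $\e$ for $s\ge s_0$. The first two terms are less than $\e$ once $L$ is large. Finally, the finitely many $Y_s$ with $s<s_0$ are bounded.
\end{proof}

\subsection{The characteristic function}
\begin{proof}[Proof of Theorem~\ref{thm:lac}]
If $j\le s$ and $\nu$ is a frequency of $Y_j$, then $\|D^{-s}\nu\|\le2^{j-s}B$. This has two consequences. First, $Y_j$ and $Y_s$ are orthogonal when $2^{s-j}>B^2$, so
\[
\tau_s:=\|S_{s+1}\|_2^2-\|S_s\|_2^2=O(1),\qquad\|S_s\|_2^2\ll s.
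\]
Second, by Parseval's identity,
\begin{equation}\label{eq:transl}
\|Y_j(\,\cdot+D^{-s}z)-Y_j\|_2\ll2^{j-s}\|z\|\qquad(j\le s).
\end{equation}

Fix $t\in\R$ and an integer $g$ with $2^g>B^2$. Implied constants may depend on $t$ but not on $g$. We write $o(1)$ for a quantity that tends to zero as $N\to\infty$ with $t$ and $g$ fixed, uniformly for $\sqrt N\le s<N$. Put
\[
u:=t/\sqrt N,\qquad G_s:=e^{\ii uS_s},\qquad U_s:=S_s-S_{s-g},\qquad V_s:=Y_s^2+2Y_sU_s.
\]
By orthogonality $\E V_s=\tau_s$. By Lemma~\ref{lem:UI}, the sequences $U_s^2$, $(U_s+Y_s)^2$ and $V_s$ are uniformly integrable. Summing \eqref{eq:transl} over $j<s-g$, and using $|e^{\ii x}-e^{\ii x'}|\le|x-x'|$, we obtain
\begin{equation}\label{eq:slow}
\|G_{s-g}-A_{s,\delta}G_{s-g}\|_2\ll|u|\,2^{-g}\delta^{-1}.
\end{equation}

Now $G_{s+1}-G_s=G_{s-g}\bigl(e^{\ii u(U_s+Y_s)}-e^{\ii uU_s}\bigr)$. Uniform integrability and the inequality $|e^{\ii x}-1-\ii x+x^2/2|\le\min(x^2,|x|^3)$ give
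\begin{equation}\label{eq:taylor}
\E G_{s+1}-\E G_s=\ii u\,\E[G_{s-g}Y_s]-\frac{u^2}2\,\E[G_{s-g}V_s]+\frac{o(1)}N.
\end{equation}
Consider the linear term. By (L) and \eqref{eq:kill} we have $A_{s,1/B}Y_s=0$. So \eqref{eq:slow} yields
\[
|\E[G_{s-g}Y_s]|=\bigl|\E[(G_{s-g}-A_{s,1/B}G_{s-g})Y_s]\bigr|\ll|u|\,2^{-g}.
\]
For the quadratic term, we have for every $\delta$
\[
\bigl|\E[G_{s-g}(V_s-\tau_s)]\bigr|\le\E\bigl[|G_{s-g}-A_{s,\delta}G_{s-g}|\,|V_s-\tau_s|\bigr]+\|A_{s,\delta}V_s-\tau_s\|_1.
\]
For fixed $\delta$, the first summand is $o(1)$: its first factor is at most $2$ and tends to zero in $L^2$ by \eqref{eq:slow}, and its second factor is uniformly integrable. By (C) for $h=0,\dots,g$, the upper limit of the second summand tends to zero with $\delta$. So the left side is $o(1)$. Also $|\E G_{s-g}-\E G_s|\le|u|\,\|U_s\|_2=o(1)$. Thus \eqref{eq:taylor} becomes
\[
\E G_{s+1}=\Bigl(1-\frac{u^2\tau_s}2\Bigr)\E G_s+O\Bigl(\frac{2^{-g}+o(1)}N\Bigr).
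\]

Put $\Phi_s:=\exp(u^2\|S_s\|_2^2/2)\,\E G_s$. The exponential factor is bounded for $s\le N$, and $1-u^2\tau_s/2=\exp(-u^2\tau_s/2)+O(N^{-2})$. Hence
\[
|\Phi_{s+1}-\Phi_s|\ll\frac{2^{-g}+o(1)}N\qquad(\sqrt N\le s<N).
\]
At $s=\lceil\sqrt N\rceil$ we have $\|uS_s\|_2\ll N^{-1/4}$, and so $\Phi_s\to1$. Summing the increments gives $\limsup_N|\Phi_N-1|\ll2^{-g}$. Since $g$ can be taken arbitrarily large, $\Phi_N\to1$, and the theorem follows.
\end{proof}

\section{Smooth blocks}\label{sec:blocks}
Let $\cU$ be the open set of $(x,y)\in\R^m\times\R^n$ such that $x_1\cdots x_m\ne0$, $1<\|y\|<2$, and $|y_1|,\dots,|y_n|$ are distinct. It has full measure in $\R^m\times\{1\le\|y\|\le2\}$, and $\psi$ is smooth on it. Fix an integer $H\ge1$ and a function $\chi\in C_c^\infty(\cU)$ with $0\le\chi\le1$ and $\chi(-x,y)=\chi(x,y)$. For $s\ge0$ and $k\in\Z^m\setminus\{0\}$, define
\begin{equation}\label{eq:blocks}
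Z_{s,k}(\theta):=e(k\cdot\xi)\sum_{q\ne0}\chi(W^{-s}k,2^{-s}q)\,\psi(k,q)\,e(k\cdot\theta q),\qquad Y_s:=\sum_{\gcd(k)\le H}Z_{s,k}.
\end{equation}
Each $Y_s$ is a trigonometric polynomial, and it is real because $Z_{s,-k}=\overline{Z_{s,k}}$. This section establishes the following statement. Implied constants may depend on $\chi$, $H$ and $h$.

\begin{proposition}\label{prop:blocks}
The blocks \eqref{eq:blocks} are bounded in $L^2$ and satisfy \textup{(L)}. Moreover, for $s\ge h\ge0$ and $0<\delta\le1$,
\begin{equation}\label{eq:pair}
\bigl\|A_{s,\delta}(Y_sY_{s-h})-\E[Y_sY_{s-h}]\bigr\|_1\ll\delta^{1/2}+2^{-sw_2}.
\end{equation}
In particular, Theorem~\ref{thm:lac} applies to them.
\end{proposition}

\subsection{Estimate on a product of two pieces}
Let $K_s$ be the set of $k$ with $\gcd(k)\le H$ and $Z_{s,k}\not\equiv0$. Since $\chi$ has compact support in $\cU$,
\begin{equation}\label{eq:K}
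|k_i|\asymp2^{sw_i}\quad(k\in K_s,\ 1\le i\le m),\qquad\#K_s\ll2^{sn}.
\end{equation}

\begin{lemma}\label{lem:pieces}
Let $k\in K_s$ and $k'\in K_{s-h}$. Then $\|Z_{s,k}Z_{s-h,k'}\|_1\ll2^{-sn}$. If $k$ and $k'$ are not parallel, then $\|Z_{s,k}Z_{s-h,k'}\|_1\ll2^{-2sn}$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, the sum over $q$ in \eqref{eq:blocks} equals $2^{-sn}\sum_q(\chi\psi)(W^{-s}k,2^{-s}q)\,e(q\cdot\theta^{\mathsf T}k)$. The function $\chi\psi$ is smooth and compactly supported, so Poisson summation in $q$ gives
\[
|Z_{s,k}(\theta)|\ll\sum_{r\in\Z^n}\bigl(1+2^s\|r-\theta^{\mathsf T}k\|\bigr)^{-n-1}.
\]
As $\theta^{\mathsf T}k$ is uniformly distributed, $\|Z_{s,k}\|_\infty\ll1$ and $\|Z_{s,k}\|_1\ll2^{-sn}$. This proves the first bound. If $k$ and $k'$ are not parallel, the two factors are functions of the independent variables $\theta^{\mathsf T}k$ and $\theta^{\mathsf T}k'$, so their $L^1$ norms multiply.
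\end{proof}

\subsection{Proof of Proposition~\ref{prop:blocks}}
\begin{proof}
A frequency $k\otimes q$ of $Y_s$ has $\|D^{-s}(k\otimes q)\|=\|W^{-s}k\|\,\|2^{-s}q\|\asymp1$, which is (L). Each $k\in K_s$ is parallel to at most $2H$ elements of $K_s$. So \eqref{eq:K} and Lemma~\ref{lem:pieces} give $\E Y_s^2\ll1$.

To prove \eqref{eq:pair}, expand $Y_sY_{s-h}$ as the sum of the products $Z_{s,k}Z_{s-h,k'}$ over $K_s\times K_{s-h}$. Write
\[
x:=W^{-s}k,\qquad x':=W^{-s}k',\qquad J(k,k'):=x_1x_2'-x_2x_1'.
\]
If $\nu$ is a frequency of $Z_{s,k}Z_{s-h,k'}$, then $D^{-s}\nu=x\otimes y+x'\otimes y'$ for some $y,y'\in\R^n$ with $\|y\|\ge1$. In this matrix, $x_2'$ times the first row minus $x_1'$ times the second row equals $J(k,k')\,y$. Since $\|x'\|\ll1$, there is a constant $c_0>0$ such that
\begin{equation}\label{eq:det}
|J(k,k')|\le c_0\|D^{-s}\nu\|.
\end{equation}
We split the pairs $(k,k')$ into three classes and bound the contribution of each class to the left side of \eqref{eq:pair}.

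\smallskip
\noindent\emph{1. Pairs with $|J(k,k')|\ge c_0\delta$.} By \eqref{eq:det} and \eqref{eq:kill}, both $A_{s,\delta}$ and $\E$ annihilate the product. These pairs contribute nothing.

\smallskip
\noindent\emph{2. Non-parallel pairs with $|J(k,k')|<c_0\delta$.} Fix $k$ and all coordinates of $k'$ other than $k_2'$. Since $|x_1|\gg1$, the integer $k_2'$ is confined to an interval of length $O(\delta2^{sw_2})$. By \eqref{eq:K}, the class therefore has
\[
\ll2^{sn}\cdot2^{s(n-w_2)}\cdot(1+\delta2^{sw_2})
\]
elements. By Lemma~\ref{lem:pieces}, it contributes $O(2^{-sw_2}+\delta)$.

\smallskip
\noindent\emph{3. Parallel pairs.} Here $k=a\ell$ and $k'=b\ell$, where $\ell\in\Z^m$ is primitive, $\ell_1>0$, and $1\le|a|,|b|\le H$. Write the sum over this class as $P=\sum_\ell P_\ell$. By \eqref{eq:K}, only $O(2^{sn})$ vectors $\ell$ occur, and each has $\ell_1\gg2^{sw_1}$. By Lemma~\ref{lem:pieces}, $\|P_\ell\|_1\ll2^{-sn}$, so every Fourier coefficient of $P_\ell$ is $O(2^{-sn})$.

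The frequencies of $P_\ell$ have the form $\ell\otimes q$ with $q\in\Z^n$. Hence distinct $P_\ell$ share no nonzero frequency. Also $\|D^{-s}(\ell\otimes q)\|\gg2^{-s}\|q\|$. By \eqref{eq:kill}, a nonzero frequency of $A_{s,\delta}P_\ell$ must therefore have $0<\|q\|\ll\delta2^s$, and there are $O(\delta^n2^{sn})$ such $q$. Parseval's identity gives
\[
\|A_{s,\delta}P-\E P\|_2^2\ll2^{sn}\cdot\delta^n2^{sn}\cdot2^{-2sn}=\delta^n.
\]
So this class contributes $O(\delta^{1/2})$, and \eqref{eq:pair} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
It remains to compare $\Delta_T^\xi$ with a sum of smooth blocks and to compute its variance. One second moment bound serves both purposes.

\subsection{A second moment bound}
Let $T\ge2$. Call an array $c=(c(k,q))$, indexed by nonzero $k\in\Z^m$ and nonzero $q\in\Z^n$, \emph{$T$-admissible} if $|c(k,q)|\le|\psi(k,q)|$ always and $c(k,q)=0$ for $\|q\|>T$. For such an array and $(a,b)\in\cP$, put
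\[
F_{c,q}(\theta):=\sum_{k\ne0}c(k,q)e(k\cdot\theta q),\qquad F_c:=\sum_{q\ne0}F_{c,q},\qquad R_{a,b}(c):=\sum_{v\in\Z^n\setminus\{0\}}\E\bigl[F_{c,av}\overline{F_{c,bv}}\bigr].
\]

\begin{lemma}\label{lem:L2}
Let $\gamma:=\frac12\min(1,w_1,\dots,w_m)$. Uniformly in $T\ge2$ and in $T$-admissible $c$,
\[
\|F_c\|_2^2=\sum_{(a,b)\in\cP}R_{a,b}(c),\qquad|R_{a,b}(c)|\ll\min\bigl(\|c\|_{\ell^2}^2,\ |ab|^{-1-\gamma}\log T\bigr).
\]
\end{lemma}

The short proof is given in Appendix~\ref{app}.

\subsection{Approximation by smooth blocks}
From now on $N:=\lfloor\log_2T\rfloor$.

\begin{lemma}\label{lem:approx}
For every $\e>0$ there are $\chi$ and $H$ such that the blocks \eqref{eq:blocks} satisfy
\[
\bigl\|\Delta_T^\xi-\E\Delta_T^\xi-S_N\bigr\|_2\le\e\sqrt N\qquad\text{for all large }T.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fourier} and \eqref{eq:blocks}, the function inside the norm is $F_c$ for a $T$-admissible array $c$. Indeed, each term of \eqref{eq:fourier} with $k\ne0$ occurs in at most one block, with a weight in $[0,1]$. If $\|c\|_{\ell^2}^2\le\e'N$, then Lemma~\ref{lem:L2} gives
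\[
\|F_c\|_2^2\ll N\sum_{(a,b)\in\cP}\min\bigl(\e',|ab|^{-1-\gamma}\bigr),
\]
and the last sum tends to zero with $\e'$ by dominated convergence. So it suffices to make $\limsup_T\|c\|_{\ell^2}^2/N$ as small as we please.

Write $\chi_s(k,q):=\chi(W^{-s}k,2^{-s}q)$. For $s<N$, the shell $2^s\le\|q\|<2^{s+1}$ contributes to $\|c\|_{\ell^2}^2$ at most
\begin{equation}\label{eq:shell}
\sum_{k,q}\psi(k,q)^2-\sum_{k,q}\chi_s(k,q)\psi(k,q)^2+\sum_{k,q:\ \gcd(k)>H}\chi_s(k,q)\psi(k,q)^2,
\end{equation}
where $k$ runs over $\Z^m$ and $q$ over the shell. We let $s\to\infty$ in each sum.

For large $s$ the boxes $\Omega_q$ embed in $\R^m/\Z^m$, so the first sum equals $\sum_q\kappa\|q\|^{-n}$ by Parseval's identity. It tends to $\int_{1<\|y\|<2}\kappa\|y\|^{-n}dy$, which equals $\int_\cU\psi^2$ by Plancherel's theorem. By \eqref{eq:psi} and $\det W=2^n$, the second sum is a Riemann sum, and it tends to $\int_\cU\chi\psi^2$. In the third sum each term is $O_\chi(2^{-2sn})$, there are $O(2^{sn})$ values of $q$, and only those $k$ with $0<|k_i|\ll_\chi2^{sw_i}$ for all $i$ occur. Of these $k$, at most $O_\chi(2^{sn}a^{-m})$ are divisible by a given integer $a\ge1$. Since $m\ge2$, the third sum is $\ll_\chi\sum_{a>H}a^{-m}\le1/H$.

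The remaining range $2^N\le\|q\|\le T$ contributes $O(1)$, by the evaluation of the first sum in \eqref{eq:shell}. Averaging over $s<N$, we find
\[
\limsup_{T\to\infty}\frac{\|c\|_{\ell^2}^2}N\le\int_\cU(1-\chi)\psi^2+O_\chi(1/H).
\]
As $\psi^2$ is integrable on $\cU$, we can make the right side arbitrarily small by choosing first $\chi$ and then $H$.
\end{proof}

\subsection{Computing the variance}

\begin{lemma}\label{lem:var}
We have $\Var(\Delta_T^\xi)/\log T\to\sigma_\xi^2$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:L2} to $c(k,q)=\psi(k,q)e(k\cdot\xi)\mathbf 1_{\|q\|\le T}$, for which $F_c=\Delta_T^\xi-\E\Delta_T^\xi$. By dominated convergence, it suffices to find the limit of $R_{a,b}(c)/\log T$ for each fixed $(a,b)\in\cP$. With $a_*:=\max(a,|b|)$,
\[
R_{a,b}(c)=\sum_{1\le\|v\|\le T/a_*}\Cov(X_{av},X_{bv})=\sum_{1\le\|v\|\le T/a_*}\E[X_{av}X_{bv}]+O(1),
\]
because $\E X_{av}\,\E X_{bv}\ll\|v\|^{-2n}$. For large $\|v\|$, the expectation $\E[X_{av}X_{bv}]$ is the measure of the set of $x\in\R^m/\Z^m$ such that
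\begin{equation}\label{eq:event}
ax+\xi\in\Omega_{av}+\Z^m,\qquad bx+\xi\in\Omega_{bv}+\Z^m.
\end{equation}
These conditions imply $(a-b)\xi\in a\Omega_{bv}-b\Omega_{av}+\Z^m$. If $(a-b)\xi\notin\Z^m$, this fails for all large $\|v\|$, so $R_{a,b}(c)/\log T\to0$.

Suppose instead that $(a-b)\xi\in\Z^m$. Choose integers $\alpha,\beta$ with $\alpha a+\beta b=1$, and put $x_0:=(\alpha+\beta)\xi$. Then $ax_0\equiv bx_0\equiv\xi\pmod{\Z^m}$, so translating $x$ by $x_0$ reduces \eqref{eq:event} to the case $\xi=0$. In that case $x=\alpha(ax)+\beta(bx)$ lies in $\alpha\Omega_{av}+\beta\Omega_{bv}+\Z^m$, which shrinks to the origin of the torus. So for large $\|v\|$ the set is the image of the box $a^{-1}\Omega_{av}\cap b^{-1}\Omega_{bv}$, and its measure is $\kappa\|v\|^{-n}a_*^{-(m+n)}$. By \eqref{eq:mean}, $R_{a,b}(c)/\log T\to C_{m,n}a_*^{-(m+n)}$. Summing over $(a,b)$ gives \eqref{eq:sigma}.
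\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Q_T:=(\Delta_T^\xi-\E\Delta_T^\xi)/\sqrt N$. Fix $t\in\R$ and $\e>0$, and take the blocks given by Lemma~\ref{lem:approx}, so that $\|Q_T-S_N/\sqrt N\|_2\le\e$ for large $T$. By Proposition~\ref{prop:blocks}, Theorem~\ref{thm:lac} applies to these blocks. The functions $x\mapsto e^{\ii tx}$ and $x\mapsto e^{-t^2x^2/2}$ are $|t|$-Lipschitz, and therefore
\[
\limsup_{T\to\infty}\Bigl|\E e^{\ii tQ_T}-e^{-t^2\|Q_T\|_2^2/2}\Bigr|\le2|t|\e.
\]
Here $\e$ is arbitrary, and $\|Q_T\|_2^2\to\sigma_\xi^2\log2$ by Lemma~\ref{lem:var}. By L\'evy's continuity theorem, $Q_T$ converges in distribution to a centred Gaussian of variance $\sigma_\xi^2\log2$. Since $N\log2\sim\log T$, the asserted limit follows from \eqref{eq:mean}. Finally, the pair $(1,1)$ always occurs in \eqref{eq:sigma}, so $\sigma_\xi>0$, and it is the only pair that occurs when $\xi\notin\Q^m$.
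\end{proof}

\appendix
\section{Proof of the second moment bound}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:L2}]
If $q$ and $q'$ are not parallel, then $F_{c,q}$ and $F_{c,q'}$ have no common frequency, so they are orthogonal. Each parallel pair $(q,q')$ is uniquely of the form $(av,bv)$ with $(a,b)\in\cP$ and $v\in\Z^n\setminus\{0\}$. This proves the identity for $\|F_c\|_2^2$.

Next, $k\otimes av=k'\otimes bv$ holds exactly when $k=b\ell$ and $k'=a\ell$ for some $\ell\in\Z^m$. By Parseval's identity,
\[
R_{a,b}(c)=\sum_{v\ne0}\ \sum_{\ell\ne0}c(b\ell,av)\,\overline{c(a\ell,bv)}.
\]
The Cauchy--Schwarz inequality gives $|R_{a,b}(c)|\le\|c\|_{\ell^2}^2$.

For the other bound, fix $v$. By \eqref{eq:psi}, the term indexed by $\ell$ is $O\bigl(\prod_if_i(\ell_i)\bigr)$, where
\[
f_i(j):=\min\bigl(\|av\|^{-w_i},|bj|^{-1}\bigr)\,\min\bigl(\|bv\|^{-w_i},|aj|^{-1}\bigr).
\]
Put $\lambda_i:=|ab|^{-w_i/2}\|v\|^{-w_i}$. Comparison with an integral shows that $\sum_{j\ne0}\min(r,|bj|^{-1})^2\le4r/|b|$ for every $r>0$, and likewise with $a$ in place of $b$. Using Cauchy--Schwarz again, we get
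\[
\sum_{j\ne0}f_i(j)\le4\lambda_i|ab|^{-1/2},\qquad\sum_{j\in\Z}f_i(j)\le\lambda_i^2+4\lambda_i|ab|^{-1/2}\le5\lambda_i|ab|^{-\gamma}.
\]
Every $\ell\ne0$ has a nonzero coordinate. Apply the first bound to that coordinate and the second to the other $m-1\ge1$ coordinates. Since $\prod_i\lambda_i=|ab|^{-n/2}\|v\|^{-n}$, this gives
\[
\sum_{\ell\ne0}\prod_{i=1}^mf_i(\ell_i)\ll|ab|^{-(n+1)/2-\gamma}\|v\|^{-n}\le|ab|^{-1-\gamma}\|v\|^{-n}.
\]
Summing over $1\le\|v\|\le T$ completes the proof.
\end{proof}

\end{document}
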